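\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\let\geq\geqslant
\let\leq\leqslant

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\CAL}{CAL}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\wt}{\widetilde}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{\bf Remark}
\newtheorem{assumption}[theorem]{\bf Assumption}

\begin{document}
\title[The Birman-Krein formula in Hamiltonian mechanics]
{A short proof of the Birman-Krein formula in Hamiltonian mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Buslaev and Pushnitski identifies the Calabi invariant of the
scattering symplectomorphism with the regularised phase space volume.
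We give a short proof of this theorem in its full generality.
The proof starts from an arbitrary primitive of the symplectic form and
uses Stokes' formula twice, which moves the calculation out of the
interaction region.
\end{abstract}

\maketitle

\section{Introduction}\label{sec.1}

For self-adjoint operators $H_0$ and $H$ with trace class difference, the
Birman-Krein formula $\det S_E=e^{-2\pi i\xi(E)}$ expresses the determinant of
the scattering matrix through the spectral shift function (see e.g.\
\cite[Section~8.4]{Yafaev}). Each ingredient of this ``quantum'' formula has a
``classical'' counterpart, in which $H_0$ and $H$ are functions on a
$2n$-dimensional symplectic manifold $(\N,\omega)$. The scattering matrix
becomes a symplectomorphism $\wt S_E$ of the space of free orbits of energy $E$,
and the phase of the determinant becomes the Calabi invariant. The spectral
shift function becomes the regularised difference $\xi(E)$ of the volumes of
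$\{H_0\leq E\}$ and $\{H\leq E\}$. Buslaev and Pushnitski
\cite[Theorem~3.1]{BP} proved that $\CAL(\wt S_E)=\xi(E)$ when $\omega$ is exact.

The aim of this note is to give a simpler proof of their theorem. It is based
on the following observation. Let $\alpha$ be \emph{any} primitive of $\omega$.
Then the primitive $\alpha\wedge\omega^{n-1}$ of $\omega^n$ is itself exact on
each of the two energy surfaces, and so Stokes' formula can be applied to
$\xi(E)$ twice. After the second application, the integration takes place only
where the two surfaces and the two flows coincide. What remains there is the
integral of a generating function of $\wt S_E$.

Section~\ref{sec.2} contains the definitions. In Section~\ref{sec.3} we state
the theorem and compare our argument with earlier work. Two elementary facts
are prepared in Section~\ref{sec.4}, and the theorem is proved in
Section~\ref{sec.5}. The Appendix recalls why the Calabi invariant is well
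defined.

\section{The objects of scattering theory}\label{sec.2}

The setting and all sign conventions are those of \cite[Section~2]{BP}.

\subsection{Notation and assumptions}
Let $(\N,\omega)$ be a non-compact symplectic manifold of dimension $2n$, let
$H_0,H\in C^\infty(\N)$, and fix $E\in\R$. We define the vector field $X$ by
$i(X)\omega=-dH$, write $\Phi_t$ for its flow, and put
$$
G=\{x\in\N\mid H(x)\leq E\},\qquad A=\{x\in\N\mid H(x)=E\}.
$$
Replacing $H$ by $H_0$, we obtain $X_0$, $\Phi^0_t$, $G_0$ and $A_0$.

\begin{assumption}\label{ass}
(i) Both $H_0$ and $H$ have $E$ as a regular value.

(ii) The flows $\Phi^0_t$ on $A_0$ and $\Phi_t$ on $A$ exist for all $t\in\R$.

(iii) If $L\subset A_0$ is compact, then $\Phi^0_t(L)\cap L=\emptyset$ for all
sufficiently large $\abs{t}$.

(iv) The set $K=(G_0\cup G)\cap\supp(H-H_0)$ is compact.
\end{assumption}

Symplectic manifolds are oriented by the top power of the symplectic form, and
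$A_0$, $A$ are oriented as the boundaries of $G_0$, $G$. Since $H=H_0$ near
every point of $(G_0\cup G)\setminus K$, we have
\begin{equation}
G\setminus K=G_0\setminus K,\qquad A\setminus K=A_0\setminus K,
\label{agree}
\end{equation}
and on the latter set $X=X_0$ and the two orientations agree.

\subsection{Wave operators and the scattering map}
The wave operators are
$$
W_\pm=\lim_{t\to\pm\infty}\Phi_{-t}\circ\Phi^0_t:\ A_0\to A.
$$
If $L\subset A_0$ is compact, then Assumption~\ref{ass}(iii), applied to
$L\cup(K\cap A_0)$, shows that $\Phi_t^0(L)$ avoids $K$ for large $\abs{t}$.
So on $L$ the map $\Phi_{-t}\circ\Phi^0_t$ is defined and independent of $t$
once $\pm t$ is large. It follows that $W_\pm$ are injective local
diffeomorphisms, and
\begin{gather}
W_\pm^*(\omega|_A)=\omega|_{A_0},\qquad
W_\pm\circ\Phi^0_t=\Phi_t\circ W_\pm,
\label{wave}
\\
W_\pm(x)=x\quad\text{if $\Phi^0_{\pm t}(x)\notin K$ for all $t\geq0$.}
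\label{fixed}
\end{gather}
We assume \emph{completeness}:
\begin{equation}
W_+(A_0)=W_-(A_0)=A.
\label{complete}
\end{equation}
Then $W_\pm$ are diffeomorphisms. The scattering map $S_E=W_+^{-1}\circ W_-$
preserves $\omega|_{A_0}$ and commutes with $\Phi^0_t$.

\subsection{The scattering symplectomorphism}
By Assumption~\ref{ass}(iii), the flow $\Phi^0$ is a free and proper action of
$\R$ on $A_0$. Hence its orbits form a manifold $\wt A_0$ of dimension $2n-2$,
the projection $\pi_0:A_0\to\wt A_0$ is a submersion, and the relation
$\pi_0^*\wt\omega_0=\omega|_{A_0}$ determines a symplectic form $\wt\omega_0$
on $\wt A_0$; see \cite[Proposition~4.1.23 and Theorem~4.3.1]{AbrM}.
The \emph{scattering symplectomorphism} $\wt S_E:\wt A_0\to\wt A_0$ is defined by
$\wt S_E\circ\pi_0=\pi_0\circ S_E$.

\subsection{Regularised phase space volume}
By \eqref{agree}, the characteristic functions of $G_0$ and $G$ differ only on
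$K$. So one can define
$$
\xi(E)=\frac1{n!}\int_\N(\chi_{G_0}-\chi_G)\,\omega^n.
$$

\section{Main result}\label{sec.3}

\subsection{$\CAL(\wt S_E)$ and $\xi(E)$}
Let $\psi$ be a compactly supported symplectomorphism of a symplectic manifold
$(\M,\omega)$ of dimension $2m\geq2$. A function $f\in C_0^\infty(\M)$ is called
a \emph{generating function} of $\psi$ if $\lambda-\psi^*\lambda=df$ for some
primitive $\lambda$ of $\omega$. When such a function exists, one writes
$\psi\in\Dom(\CAL,\M)$ and defines the Calabi invariant by
\begin{equation}
\CAL(\psi)=\frac1{(m+1)!}\int_\M f\,\omega^m.
\label{cal}
\end{equation}
This number does not depend on $\lambda$ and $f$; see the Appendix.

\begin{theorem}[Buslaev and Pushnitski]\label{main}
Let $n\geq2$ and let $\omega$ be exact. Under Assumption~\ref{ass} and
condition \eqref{complete}, one has $\wt S_E\in\Dom(\CAL,\wt A_0)$ and
$$
\CAL(\wt S_E)=\xi(E).
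$$
\end{theorem}

In \cite{BP} it is also assumed that $\wt A_0$ is non-compact; we shall not need
to use this.

\subsection{Comparison with earlier work}
The only earlier proof known to us is that of \cite[Sections~5 and~6]{BP}; the
later paper \cite{GT} applies the results of \cite{BP} to time delay.
That proof has four steps. A special primitive $\alpha$ on $\N$, with
$\alpha(X_0)=0$ on $A_0$, is constructed and shown to descend to $\wt A_0$
(Lemma~5.1). A generating function is found by applying the formula for the
variation of the action to
$\Phi^0_{-T}\circ\Phi_{2T}\circ\Phi^0_{-T}$ (Lemma~6.1). Stokes' formula on
truncated domains turns $\xi(E)$ into an integral over $A$ (Lemma~6.2). Finally,
a fibre integration formula (Lemma~5.2) transfers this integral to a second
reduced manifold, that of the orbits of $\Phi$.

We keep two ideas of \cite{BP}: the generating function is an action, and
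Stokes' formula leads from $\xi(E)$ to the energy surfaces. None of the four
lemmas is used. The pair of identities \eqref{key} below gives both the
generating function and the second application of Stokes' formula. This makes
the special primitive, its descent, the second reduced manifold and the fibre
integration on $A$ unnecessary.

Identities of the same kind are known for flows in dimension three. They relate
the Calabi invariant to helicity \cite{GG} (see also \cite{ES}) and to contact
volume \cite{ABHS}. As in \cite{ABHS}, we obtain a primitive on a Poincar\'e
section simply by restricting the ambient 1-form.

\section{Auxiliary statements}\label{sec.4}

Both statements in this section are standard; we include the proofs.

\subsection{A global Poincar\'e section}
The first one is the triviality of principal $\R$-bundles (cf.\
\cite[Chapter~I, Theorem~5.7]{KN}). It shows that a global Poincar\'e section,
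which appears as an optional hypothesis in \cite[Assumption~2.2]{BP},
always exists.

\begin{lemma}\label{product}
There is a function $t\in C^\infty(A_0)$ such that $t\circ\Phi^0_s=t+s$ for all
$s\in\R$ and $(\pi_0,t):A_0\to\wt A_0\times\R$ is a diffeomorphism.
\end{lemma}

\begin{proof}
Cover $\wt A_0$ by open sets $V_j$ over which the submersion $\pi_0$ has sections
$\sigma_j$. The map $(y,s)\mapsto\Phi^0_s(\sigma_j(y))$ is a bijection from
$V_j\times\R$ onto $\pi_0^{-1}(V_j)$. Its differential is invertible, because
$X_0$ spans $\ker d\pi_0$. Write its inverse as $(\pi_0,t_j)$, and put
$t=\sum_j(\rho_j\circ\pi_0)\,t_j$, where $\{\rho_j\}$ is a partition of unity
subordinate to $\{V_j\}$. Then $t\circ\Phi^0_s=t+s$, since this holds for each
$t_j$. Hence $(\pi_0,t)$ is also a bijection with invertible differential.
\end{proof}

From now on we write points of $A_0$ as $(y,t)\in\wt A_0\times\R$, so that
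$X_0=\partial_t$. On $A_0$ the form $\omega^{n-1}$ is the pull-back of a form of
top degree on $\wt A_0$. Therefore, for every 1-form $\mu$ on $A_0$,
\begin{equation}
\mu\wedge\omega^{n-1}=\mu(X_0)\,dt\wedge\omega^{n-1}.
\label{wedge}
\end{equation}
The form $dt\wedge\omega^{n-1}$ is positive for the boundary orientation of
$A_0$. Indeed, take an outward vector $Y$ with $dH_0(Y)=1$. Then
$\omega(Y,X_0)=1$, and \eqref{wedge} gives
$i(Y)\omega^n=n\,dt\wedge\omega^{n-1}$ on $A_0$.

\subsection{The Poincar\'e lemma}

\begin{lemma}\label{poincare}
Let $\beta$ be a closed 1-form on $\wt A_0\times\R$ whose pull-back to
$\wt A_0\times\{T\}$ is zero. Then $\beta=dv$ for a smooth function $v$ with
$v(\cdot,T)=0$.
\end{lemma}

\begin{proof}
Write $\beta=\beta_t+b\,dt$, where $\beta_t$ is a family of 1-forms on
$\wt A_0$. The hypotheses give $\partial_t\beta_t=d_yb$ and $\beta_T=0$, so we
can take $v(y,t)=\int_T^tb(y,s)\,ds$.
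\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec.5}

\subsection{A generating function}\label{sec.5a}

1. Choose a compact set $C\subset\wt A_0$ and $T>0$ such that
$K\cap A_0\subset C\times(-T,T)$. The sections $\sigma_\pm(y)=(y,\pm T)$ avoid
$K$, and so they map $\wt A_0$ into both $A_0$ and $A$. By \eqref{fixed}, we have
$W_\pm\circ\sigma_\pm=\sigma_\pm$, and $\wt S_E$ is the identity outside $C$.

Let $\pi_+=\pi_0\circ W_+^{-1}:A\to\wt A_0$. This map is constant along the
orbits of $\Phi$ by \eqref{wave}, and
\begin{equation}
\pi_+\circ\sigma_-=\pi_0\circ W_+^{-1}\circ W_-\circ\sigma_-=\wt S_E.
\label{holonomy}
\end{equation}

2. Let $\alpha$ be any 1-form on $\N$ with $d\alpha=\omega$, and put
$\lambda=\sigma_+^*\alpha$. Then $d\lambda=\wt\omega_0$. The two 1-forms
$\alpha|_{A_0}-\pi_0^*\lambda$ and $W_+^*\alpha-\pi_0^*\lambda$ on $A_0$ are
closed, and their pull-backs by $\sigma_+$ vanish. Apply Lemma~\ref{poincare}
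to both, and carry the second identity over to $A$ by means of $W_+$. We obtain
$u_0\in C^\infty(A_0)$ and $u\in C^\infty(A)$ such that
$u_0\circ\sigma_+=u\circ\sigma_+=0$ and
\begin{equation}
\alpha|_{A_0}=\pi_0^*\lambda+du_0,
\qquad
\alpha|_A=\pi_+^*\lambda+du.
\label{key}
\end{equation}

3. Pull back the two identities \eqref{key} by $\sigma_-$ and subtract. In view
of \eqref{holonomy}, the result is
$$
\lambda-\wt S_E^*\lambda=df,\qquad\text{where }f=(u-u_0)\circ\sigma_-.
$$
Next, on $A_0\setminus K$ evaluate \eqref{key} on $X=X_0=\partial_t$. This gives
$\partial_tu=\alpha(X_0)=\partial_tu_0$. So $u-u_0$ is constant on every segment
of a free orbit which avoids $K$, and therefore
\begin{equation}
(u-u_0)(y,t)=
\begin{cases}
0,&\text{if $t\geq T$ or $y\notin C$,}\\
f(y),&\text{if $t\leq-T$.}
\end{cases}
\label{jump}
\end{equation}
In particular, $f=0$ outside $C$. Thus $f$ is a generating function of
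$\wt S_E$, and $\wt S_E\in\Dom(\CAL,\wt A_0)$.

\subsection{Two applications of Stokes' formula}

Let $\zeta\in C_0^\infty(\N)$ be equal to $1$ near the compact set
$K\cup(C\times[-T,T])$. On $K$ we have
$\omega^n=d(\zeta\alpha\wedge\omega^{n-1})$. Also,
$\lambda\wedge\wt\omega_0^{n-1}=0$ for reasons of degree, so the terms with
$\lambda$ disappear when \eqref{key} is multiplied by $\omega^{n-1}$. Hence
\begin{align*}
n!\,\xi(E)
&=\int_{G_0}d(\zeta\alpha\wedge\omega^{n-1})
 -\int_{G}d(\zeta\alpha\wedge\omega^{n-1})
\\
&=\int_{A_0}\zeta\,du_0\wedge\omega^{n-1}
 -\int_{A}\zeta\,du\wedge\omega^{n-1}
\\
&=-\int_{A_0}u_0\,d\zeta\wedge\omega^{n-1}
 +\int_{A}u\,d\zeta\wedge\omega^{n-1}
\\
&=\int_{A_0\setminus K}(u-u_0)\,\partial_t\zeta\ dt\wedge\omega^{n-1}.
\end{align*}
The second equality is Stokes' formula on $G_0$ and $G$. The third is Stokes'
formula on $A_0$ and $A$, for the compactly supported forms
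$\zeta u_0\,\omega^{n-1}$ and $\zeta u\,\omega^{n-1}$. The fourth follows from
\eqref{agree} and \eqref{wedge}, since $d\zeta=0$ on $K$.

By \eqref{jump} and the choice of $\zeta$, the last integrand vanishes unless
$y\in C$ and $t\leq-T$, and there $u-u_0=f(y)$. For $y\in C$ we have
$\int_{-\infty}^{-T}\partial_t\zeta(y,t)\,dt=\zeta(y,-T)=1$. Using \eqref{cal}
with $m=n-1$, we conclude that
$$
n!\,\xi(E)=\int_{\wt A_0}f\,\wt\omega_0^{n-1}=n!\,\CAL(\wt S_E),
$$
which proves the theorem. \qed

\begin{remark*}
Follow the free and the perturbed trajectories from the point $\sigma_-(y)$ to
the section $\sigma_+(\wt A_0)$. By \eqref{key}, $f(y)$ is the action
$\int\alpha$ of the first minus that of the second. For the special primitive of
\cite{BP} the free action is zero, and $f$ becomes the generating function used
there.
\end{remark*}

\section*{Appendix: The Calabi invariant is well defined}

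For the reader's convenience we recall the usual calculation, which shows that
\eqref{cal} depends only on $\psi$; cf.\ \cite[Lemma~10.27]{McDuff} and
\cite[Appendix~B]{BP}. Let $d\lambda_j=\omega$ and
$\lambda_j-\psi^*\lambda_j=df_j$ with $f_j\in C_0^\infty(\M)$, $j=1,2$. Put
$\beta=\lambda_2-\lambda_1$, $g=f_2-f_1$ and
$\nu=\beta\wedge\lambda_1\wedge\omega^{m-1}$. Since $d\beta=0$ and
$\beta-\psi^*\beta=dg$, we have
\begin{align*}
\nu-\psi^*\nu
&=(dg\wedge\lambda_1+\psi^*\beta\wedge df_1)\wedge\omega^{m-1}
\\
&=d\bigl((g\lambda_1-f_1\psi^*\beta)\wedge\omega^{m-1}\bigr)-g\,\omega^m.
\end{align*}
The left hand side vanishes outside the compact set $\supp\psi$. Its integral is
zero, because $\psi$ maps this set onto itself and preserves orientation.
Stokes' formula now gives $\int_\M g\,\omega^m=0$.

\end{document}
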